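\documentclass[11pt,a4paper]{article}

\usepackage{amsfonts,amsmath,amssymb,amsopn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\End}{\mathcal End}

\title{A Simpson correspondence in positive characteristic\\ without liftings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\tableofcontents

\section*{Introduction}

Let $X$ be a smooth scheme over a base of characteristic $p$. Gros, Le Stum and Quir\'os proved that the completed ring $\widehat\cD_X^{(m)}$ of differential operators of level $m$ splits over its center when the $(m+1)$-st iterate of Frobenius has a strong lifting modulo $p^2$ (\cite{GLQ}, Theorem 4.13). This gives an equivalence between quasi-nilpotent $\cD^{(m)}_X$-modules and quasi-nilpotent Higgs modules. Very few projective varieties have such a lifting. Ogus and Vologodsky \cite{OV} only need a lifting of the variety, but their modules must then be nilpotent of level less than $p$, or carry an action of divided powers. They also show that $\widehat\cD^{(0)}_X$ splits for abelian varieties, and that it does not split for a certain liftable surface. There are now logarithmic versions \cite{Ohkawa}, versions modulo $p^n$ \cite{Shiho,Xu} and versions using stacks \cite{Terentiuk,Bhatt}. In arbitrary dimension, these keep a lifting hypothesis or twist the Higgs modules by a gerbe.

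Our purpose is to remove all lifting hypotheses, and then nilpotence as well. We show that $\widehat\cD_X^{(m)}$ \emph{always} splits outside a closed subset of codimension two. This is enough for a Simpson correspondence between reflexive sheaves, and so between vector bundles on any smooth surface, with no bound on the rank or on the order of nilpotence. We also show that the exceptional subset cannot be avoided, even for a variety coming from characteristic zero and even for large $p$.

Several earlier ideas are used. Langer \cite{Langer} applies the Cartier transform to reflexive sheaves through a liftable big open subset, and he notes that a punctured surface always lifts, by Lichtenbaum's theorem. This covers nilpotence level less than $p$ on surfaces. On a curve, the splitting over a given spectral curve is due to Bezrukavnikov and Braverman \cite{BB} and to Groechenig \cite{Groechenig}, and its effect on stability is studied in \cite{dCGZ}. Finally, Petrov \cite{Petrov} found that the obstruction to lifting Frobenius governs the de Rham complex in degree $p$, through the difference between symmetric and divided powers. Section \ref{converse} follows the same idea, and uses the description of the Cartier transform by exponentials \cite{OV,LSZ}.

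Section \ref{recall} collects the results that we quote, and section \ref{splittings} contains the standard obstruction theory for splitting modules. The splitting outside codimension two, Theorem \ref{mainth}, follows by a short patching argument in section \ref{main}. The quasi-nilpotent correspondence is derived in section \ref{higgs}. In section \ref{general}, nilpotence is replaced by a condition on the spectral variety, which we show to be necessary (Theorem \ref{allcurv} and Proposition \ref{necessary}). On a curve over an algebraically closed field this condition is empty, and we get one equivalence between all Higgs bundles and all $\cD_X^{(m)}$-bundles. In section \ref{converse}, we prove a converse to the theorem of \cite{GLQ}: when $H^1(X,\Gamma_p\cT_X)=0$, a global splitting forces Frobenius to lift (Theorem \ref{conv}). As a consequence, a variety of dimension at least two with ample cotangent bundle has no global splitting modulo any large prime. Section \ref{comp} shows that our functors are not in general exact and do not in general preserve local freeness beyond surfaces, and compares them with the known ones.

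\section*{Conventions}

We fix a prime $p$ and $m\in\mathbf N$. Throughout, $S$ is a noetherian scheme of characteristic $p$ and $X$ is a smooth $S$-scheme of finite type, of constant relative dimension $r$. We write $F:X\to X'$ for the $(m+1)$-st iterate of the relative Frobenius. It is a homeomorphism, finite and locally free of degree
$$
q:=p^{(m+1)r}.
$$
We identify the two spaces and omit $F_*$. Unadorned tensor products of sheaves are over $\cO_{X'}$.

An open subset is \emph{big} if it contains all points of codimension at most one. Reflexive sheaves and vector bundles are coherent by definition.

\section{Differential operators and Frobenius}\label{recall}

Nothing in this section is new. We set
$$
\cD:=\cD^{(m)}_{X/S},\qquad \cT:=\cT_{X'/S},\qquad \cZ:=S^\bullet\cT,\qquad \cI:=S^{>0}\cT .
$$
Local coordinates $t_1,\dots,t_r$ on $X$ give coordinates $t'_i$ on $X'$, and $\xi_1,\dots,\xi_r$ is the basis of $\cT$ dual to the $\mathrm dt'_i$.

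\begin{thm}\label{azumaya}
The $p^m$-curvature map $\xi_i\mapsto\partial_i^{\langle p^{m+1}\rangle}$ identifies $\cZ$ with the center of $\cD$, and $\cD$ is an Azumaya $\cZ$-algebra of rank $q^2$. The action of $\cD$ on $\cO_X$ induces an isomorphism $\cD/\cI\cD\simeq\End_{\cO_{X'}}(\cO_X)$.
\end{thm}

\textbf{Proof :} See 3.6, 3.7 and 3.8 of \cite{GLQ}. Over an algebraically closed field, the Azumaya property goes back to \cite{BMR} for $m=0$ and to Kaneda for general $m$. $\Box$

We write $\cZ_n=\cZ/\cI^n$ and $\cD_n=\cD/\cI^n\cD$, and $\widehat\cZ$, $\widehat\cD$ for the inverse limits. A \emph{Higgs module} on $X'$ is a $\cZ$-module. A Higgs module or a $\cD$-module is \emph{quasi-nilpotent} if each section is locally killed by a power of $\cI$. Unless another ring is named, the words coherent, reflexive, locally free and rank refer to the underlying $\cO_{X'}$-module of a Higgs module, and to the underlying $\cO_X$-module of a $\cD$-module.

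\begin{thm}\label{descent}
Let $G:X\to X^{(m)}$ be the $m$-th iterate of the relative Frobenius. Then $G^*$ is a $\cZ$-linear equivalence from $\cD^{(0)}_{X^{(m)}}$-modules to $\cD_X^{(m)}$-modules, which sends $\cO_{X^{(m)}}$ to $\cO_X$.
\end{thm}

\textbf{Proof :} The equivalence is Th\'eor\`eme 2.3.6 of \cite{Berthelot}. The operator $\partial_i^{\langle p^{m+1}\rangle}$ acts on a pull-back as $1\otimes\partial_i^p$ (\cite{GLQ}, section 6.6), which gives the linearity. $\Box$

When $m=0$, the Cartier operator on closed forms fits in an exact sequence of locally free $\cO_{X'}$-modules
\begin{equation}\label{cartier}
0\to\cO_{X'}\to\cO_X\stackrel{\mathrm d}\to\Omega^1_{X,\mathrm{cl}}\stackrel C\to\Omega^1_{X'}\to0 .
\end{equation}
In coordinates, $C(\sum w_i\,\mathrm dt_i)=-\sum\partial_i^{p-1}(w_i)\,\mathrm dt_i'$ (\cite{Katz}, section 7.1).

\begin{thm}\label{ms}
Assume that $m=0$ and that $S$ is the spectrum of a perfect field $k$. Then $X$ lifts to $W_2(k)$ together with its absolute Frobenius if and only if $C$ has an $\cO_{X'}$-linear section.
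\end{thm}

\textbf{Proof :} See the appendix of \cite{MS} and \cite{Srinivas}. $\Box$

\section{Splitting modules}\label{splittings}

\begin{dfn}
Let $V\subset X$ be open and $n\geq1$. A \emph{splitting of order $n$} on $V$ is a $\cD_n|_V$-module $\cB$, locally free of finite rank over $\cZ_n$, together with an isomorphism of $\cD$-modules $\cB/\cI\cB\simeq\cO_X$. A \emph{splitting} on $V$ is a sequence of splittings $\cB_n$ of order $n$, with isomorphisms of splittings $\cB_{n+1}/\cI^n\cB_{n+1}\simeq\cB_n$. We then write $\cB=\varprojlim\cB_n$.
\end{dfn}

To \emph{prolong} a splitting means to increase its order. To \emph{extend} it means to enlarge $V$.

\begin{lem}\label{local}
If $\cB$ is a splitting of order $n$ on $V$, then $\cD_n|_V\simeq\End_{\cZ_n}(\cB)$. Over an affine open subset, any section that lifts $1$ is a basis of $\cB$ over $\cO_X\otimes\cZ_n$. If $\cB$ is a splitting, then $\widehat\cD|_V\simeq\End_{\widehat\cZ}(\cB)$ and $\cB$ is locally free of rank one over $\cO_X\otimes\widehat\cZ$.
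\end{lem}

\textbf{Proof :} The maps $\cD_n\to\End_{\cZ_n}(\cB)$ and $\cO_X\otimes\cZ_n\to\cB$ are maps between locally free $\cZ_n$-modules. They are bijective modulo the nilpotent ideal $\cI$, hence bijective. For the last assertion, choose compatible liftings of $1$ over an affine open subset and pass to the limit. $\Box$

Conversely, suppose given an isomorphism of sheaves of rings $\widehat\cD\simeq\End_{\widehat\cZ}(\cM)$, with $\cM$ locally free of finite rank over $\widehat\cZ$. As in \cite{GLQ}, we do not ask it to be $\widehat\cZ$-linear. It induces an automorphism of the center $\widehat\cZ$, so $\cM$ is a $\widehat\cD$-module that is locally free of rank $q$ over the center of $\widehat\cD$. For this structure, Theorem \ref{azumaya} gives $\cM/\cI\cM\simeq\cO_X\otimes\mathcal L$ with $\mathcal L$ a line bundle on $X'$. Then $\cM\otimes\mathcal L^{-1}$ is a splitting. Thus, such an isomorphism exists if and only if there is a splitting on $X$.

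\begin{lem}\label{gerbe}
Let $\cB$ be a splitting of order $n$ on $V$. Its prolongations to order $n+1$ exist locally and are locally isomorphic. The automorphisms of a prolongation are the multiplications by $1+\nu$ with $\nu\in S^n\cT$.
\end{lem}

\textbf{Proof :} We may assume that $V$ is affine. A faithful finite projective module over a commutative ring is finite projective over its endomorphism ring. By Lemma \ref{local}, $\cB$ is therefore finite projective over $\cD_n$, and any prolongation is finite projective over $\cD_{n+1}$. In the other direction, a finite projective $\cD_{n+1}$-module is finite projective over $\cZ_{n+1}$. Now, finite projective modules lift along a nilpotent ideal, and so do isomorphisms between them. This proves the first assertion. By Lemma \ref{local} again, the $\cD$-linear endomorphisms of a prolongation are the scalars in $\cZ_{n+1}$, which proves the second. $\Box$

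In other words, the prolongations form a gerbe with band $S^n\cT$. The obstruction to finding one lies in $H^2(V,S^n\cT)$, and two of them differ by a class in $H^1(V,S^n\cT)$. Induction on the order gives the following.

\begin{prop}\label{obstr}
Let $\cB$ be a splitting of order $n$ on $V$.
\begin{enumerate}
\item If $H^2(V,S^i\cT)=0$ for all $i\geq n$, then $\cB$ can be prolonged to a splitting.
\item If $H^1(V,S^i\cT)=0$ for all $i\geq n$, then any two such prolongations are isomorphic, by an isomorphism that induces the identity on $\cB$. $\Box$
\end{enumerate}
\end{prop}

\section{Splitting without liftings}\label{main}

In this section, we fix a splitting $\cB^0$ of some finite order on the whole of $X$, and all splittings are understood to prolong $\cB^0$. One can always take $\cB^0=\cO_X$, of order one, in which case this is no condition.

\begin{lem}\label{glue}
Let $\cB$ be a splitting on $U$. Let $W$ be an affine open subset such that $H^1(U\cap W,S^i\cT)=0$ for all $i\geq1$. Then $\cB$ extends to $U\cup W$.
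\end{lem}

\textbf{Proof :} By Proposition \ref{obstr}, there is a splitting on $W$, and it is isomorphic to $\cB$ on $U\cap W$. We glue along such an isomorphism. With only two open subsets, there is no cocycle condition. $\Box$

We can now prove the main theorem.

\begin{thm}\label{mainth}
Let $X$ be a smooth scheme of finite type over a noetherian scheme $S$ of characteristic $p$. There exist a big open subset $U\subset X$ and a splitting $\cB$ on $U$. In particular, there is an isomorphism of $\widehat\cZ$-algebras
$$
\widehat\cD^{(m)}_X|_U\simeq\End_{\widehat\cZ}(\cB).
$$
One can require $\cB$ to extend any given splitting on any given open subset $V$. If $S$ is Cohen--Macaulay, one can also require every irreducible component of $X\setminus U$ to have codimension exactly two.
\end{thm}

\textbf{Proof :} If no $V$ is given, take $V=\emptyset$. Since $X$ is noetherian, there is an open subset $U$ that is maximal among those to which the given splitting extends. Fix an extension $\cB$ to $U$. Let $z$ be the generic point of a component of $Z:=X\setminus U$. The trace of $Z$ on $\mathrm{Spec}\,\cO_{X,z}$ is the closed point.

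Suppose that $\dim\cO_{X,z}\leq1$. Then this closed point is the zero set of one function $f$, with $f=0$ in dimension zero. Two closed subsets of $X$ with the same trace on $\mathrm{Spec}\,\cO_{X,z}$ agree near $z$. So $z$ has an affine neighborhood $W$ in which $Z$ is the zero set of $f$, and $U\cap W$ is affine. By Lemma \ref{glue}, $\cB$ extends to $U\cup W$. This contradicts maximality, so $U$ is big.

Suppose now that $S$ is Cohen--Macaulay and that $\dim\cO_{X,z}\geq3$. Let $W$ be an affine neighborhood of $z$ that meets no other component of $Z$. The scheme $X'$ is Cohen--Macaulay, so it has depth at least three at every point of $Z\cap W$. Therefore
$$
H^1(U\cap W,S^i\cT)=H^2_{Z\cap W}(W,S^i\cT)=0
$$
for all $i$, and Lemma \ref{glue} gives the same contradiction. $\Box$

The exceptional subset can often be chosen in advance.

\begin{prop}
There is a splitting on $U$ in each of the following cases.
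\begin{enumerate}
\item $S$ is affine, $X$ is projective over $S$, and $X\setminus U$ is the intersection of two effective ample divisors.
\item $X$ is a connected separated surface over a field, and $X\setminus U$ is any closed point.
\end{enumerate}
\end{prop}

\textbf{Proof :} In both cases, $H^2(U,-)$ vanishes on coherent sheaves. In the first, $U$ is separated and covered by two affine open subsets. In the second, $U$ is an irreducible surface that is not proper, and Lichtenbaum's theorem applies \cite{Kleiman}. We conclude by Proposition \ref{obstr}. $\Box$

\section{Reflexive Higgs modules}\label{higgs}

We fix a splitting $\cB$ on a big open subset $U$, and write $j:U\hookrightarrow X$ for the inclusion.

\begin{thm}\label{simpson}
The functor $\cF\mapsto\cB\otimes_{\widehat\cZ}\cF$ is an equivalence between quasi-nilpotent Higgs modules and quasi-nilpotent $\cD$-modules on $U$. If $S$ is normal, then
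$$
\Psi_\cB(\cF):=j_*(\cB\otimes_{\widehat\cZ}j^*\cF)
$$
is a rank preserving equivalence between reflexive quasi-nilpotent Higgs modules on $X'$ and reflexive quasi-nilpotent $\cD^{(m)}_X$-modules.
\end{thm}

\textbf{Proof :} By Lemma \ref{local} and Morita theory, $\cB\otimes_{\widehat\cZ}-$ is an equivalence between $\widehat\cZ$-modules and $\widehat\cD$-modules on $U$. Locally, $\cB\otimes_{\widehat\cZ}\cF\simeq F^*\cF$ as a module over $\cO_X\otimes\cZ$. Since $F$ is finite and faithfully flat, $\cF$ is quasi-nilpotent, coherent, torsion free or reflexive if and only if its image is, and the ranks agree.

If $S$ is normal, so are $X$ and $X'$. Then $j^*$ and $j_*$ are quasi-inverse equivalences between reflexive sheaves on the whole space and on $U$. They transport actions of $\cZ$ and of $\cD$. They also preserve quasi-nilpotence, which for a coherent module means being killed by a single power of $\cI$. $\Box$

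\begin{cor}\label{surf}
On any smooth surface over a field of characteristic $p$, nilpotent Higgs bundles on $X'$ and quasi-nilpotent $\cD_X^{(m)}$-bundles form equivalent categories.
\end{cor}

\textbf{Proof :} A reflexive sheaf on a regular surface is locally free. $\Box$

\begin{prop}
Let $X$ be connected and projective over a field. Fix a polarization on $X$ and take its base change on $X'$. Then $\det\Psi_\cB(\cF)\simeq F^*\det\cF$. The functor $\Psi_\cB$ multiplies slopes by $p^{m+1}$, and $\cF$ is slope stable (resp.\ semistable) if and only if $\Psi_\cB(\cF)$ is.
\end{prop}

\textbf{Proof :} On $U$, the finite filtration $\cI^n\cF$ induces a filtration of $\cB\otimes_{\widehat\cZ}\cF$ with graded pieces $F^*(\cI^n\cF/\cI^{n+1}\cF)$. This gives the determinant on $U$, hence on $X$. Moreover, $F^*$ multiplies degrees by $p^{m+1}$. Finally, saturated submodules on $X$ are the same as saturated submodules on $U$, and these correspond under the exact equivalence on $U$. $\Box$

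\textbf{Warning}: The functor $\Psi_\cB$ depends on the choice of $\cB$. We claim no compatibility with tensor products.

\section{Arbitrary $p^m$-curvature}\label{general}

In this section, $S$ is normal and $X$ is connected. Let $K$ be the function field of $X'$. The letter $x$ denotes a point of codimension one of $X'$, with completed local ring $O_x$, and $K_x$ is the fraction field of $O_x$. ``Almost all'' means all but finitely many.

A coherent Higgs module or $\cD$-module can be viewed as a sheaf on $\check{\mathbf T}:=\mathrm{Spec}\,\cZ$. Its support there is finite over $X'$, and we call it the \emph{spectral support}.

\begin{dfn}
A point $y\in\check{\mathbf T}$ is \emph{split} if the central simple algebra $\cD\otimes_\cZ k(y)$ is a matrix algebra. A closed subset of $\check{\mathbf T}$ that is finite over $X'$ is \emph{admissible} if all its points lying over points of codimension at most one are split. A coherent module is \emph{admissible} if its spectral support is.
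\end{dfn}

By Theorem \ref{azumaya}, coherent quasi-nilpotent modules are admissible. We want to treat all admissible supports at once, with all multiplicities. They meet each other in complicated ways, so we work with lattices instead of open subsets.

Recall that a reflexive $\cO_{X'}$-module is the same thing as a finite dimensional $K$-vector space $M$ together with an $O_x$-lattice $L_x\subset M\otimes_KK_x$ for each $x$, such that a given basis of $M$ spans almost all the $L_x$ (\cite{Bourbaki}, VII, \S4). An action of $\cZ$ or $\cD$ on the sheaf is an action on $M$ that stabilizes all the $L_x$. Also, an $\cO_X$-module is reflexive if and only if it is so over $\cO_{X'}$.

Let $\eta$ run through the closed points of $\check{\mathbf T}_K$ whose closure $\Sigma_\eta$ is finite over $X'$ and admissible. Let $P_\eta\subset\cZ$ be the ideal of $\Sigma_\eta$. We attach complete rings to these data.
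\begin{itemize}
\item Since $\eta$ is split and $\Sigma_\eta$ is finite over $X'$, we can choose a nonempty affine open subset $V_\eta\subset X'$ over which $\cD/P_\eta\cD$ is a matrix algebra. Let $R_\eta$ be the $P_\eta$-adic completion of $\Gamma(V_\eta,\cZ)$.
\item If $y$ is a point of some $\Sigma_\eta$ lying over some $x$, let $R_y$ be the completed local ring of $\check{\mathbf T}$ at $y$. It does not depend on $\eta$.
\item For such a pair, let $R_{y\eta}$ be the $P_\eta$-adic completion of $R_y\otimes_{O_x}K_x$. It receives maps from $R_y$ and from $R_\eta$. Its quotient by $P_\eta$ is finite over $K_x$, so it is a finite product of local rings.
\end{itemize}

\begin{lem}\label{data}
There exist isomorphisms of algebras
$$
\alpha_\eta:\cD\otimes_\cZ R_\eta\simeq M_q(R_\eta),\qquad\alpha_y:\cD\otimes_\cZ R_y\simeq M_q(R_y)
$$
and matrices $g_{y\eta}\in GL_q(R_{y\eta})$ such that $\alpha_\eta=g_{y\eta}\,\alpha_y\,g_{y\eta}^{-1}$ over $R_{y\eta}$. We can arrange that, for each $\eta$, the matrix $g_{y\eta}$ comes from $GL_q(R_y)$ for almost all $y$.
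\end{lem}

\textbf{Proof :} The isomorphisms exist modulo $P_\eta$ and modulo the maximal ideal of $R_y$ respectively, and matrix units lift to the completions. The matrices exist by the Skolem--Noether theorem for local rings. If $y$ lies over $V_\eta$, which is true for almost all $y$, the map $R_\eta\to R_{y\eta}$ factors through $R_y$, and we apply Skolem--Noether over $R_y$. $\Box$

\begin{thm}\label{allcurv}
Let $X$ be connected, smooth and of finite type over a normal noetherian scheme of characteristic $p$. There is an equivalence $\Psi$ between admissible reflexive Higgs modules on $X'$ and admissible reflexive $\cD^{(m)}_X$-modules. It preserves ranks and spectral supports. As $\cZ$-modules, $\Psi(\cF)$ and $F^*\cF$ become isomorphic over $K$ and over each $O_x$.
\end{thm}

\textbf{Proof :} We fix data as in Lemma \ref{data}.

We first work at the generic point. Let $M=\bigoplus M_\eta$ be a finite dimensional $\cZ_K$-module supported at finitely many of our points $\eta$. Choose $n$ such that $P_\eta^nM_\eta=0$ for all $\eta$. Then $M_\eta$ is an $R_\eta$-module, and we let $\cD_K$ act on $M^q=\bigoplus M_\eta^q$ through the $\alpha_\eta$. By Morita theory, $M\mapsto M^q$ is an equivalence onto the finite dimensional $\cD_K$-modules with such a support.

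Next, fix $x$. Let $P$ be the product of the $P_\eta^n$ for $\eta$ in the support of $M$. Since $\cZ/P$ is finite over $\cO_{X'}$, we have
$$
\cZ/P\otimes O_x=\prod_yR_y/P,\qquad\cZ/P_\eta^n\otimes K_x=\prod_yR_{y\eta}/P^n_\eta,
$$
where $y$ runs through the relevant points over $x$. This gives a decomposition
$$
M\otimes_KK_x=\bigoplus_{y,\eta}M_{y\eta}
$$
in which $M_{y\eta}$ is an $R_{y\eta}$-module. The $\alpha_y$ define a second action of $\cD\otimes O_x$ on $(M\otimes_KK_x)^q$, through a surjection onto $M_q(\cZ/P\otimes O_x)$. The lattices that are stable for this second action are therefore exactly the $L^q$, where $L$ is a $\cZ$-stable lattice in $M\otimes_KK_x$. Let $g_x$ be the automorphism of $(M\otimes_KK_x)^q$ given by $g_{y\eta}$ on $M_{y\eta}^q$. It carries the second action to the first. Hence
$$
L\longmapsto g_x(L^q)
$$
is a bijection from the $\cZ$-stable lattices in $M\otimes_KK_x$ to the $\cD$-stable lattices in $M^q\otimes_KK_x$.

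We now let $x$ vary. For almost all $x$, the finitely many $\Sigma_\eta$ that occur are disjoint over $x$, and each relevant $g_{y\eta}$ comes from $GL_q(R_y)$. For these $x$, the map $g_x$ is given by an element of $GL_q(\cZ/P\otimes O_x)$, so that $g_x(L^q)=L^q$ for every stable $L$. It follows that a family $(L_x)$ of stable lattices is almost everywhere spanned by a basis of $M$ if and only if the family $(g_x(L_x^q))$ is almost everywhere spanned by a basis of $M^q$. Therefore
$$
\Psi\big(M,(L_x)\big):=\big(M^q,(g_x(L_x^q))\big)
$$
is well defined, and every admissible reflexive $\cD$-module has this form.

If $f:M\to M'$ is $\cZ_K$-linear, then $f^{\oplus q}$ commutes with $g_x$. So $f(L_x)\subset L'_x$ if and only if $f^{\oplus q}$ sends $g_x(L_x^q)$ into $g_x(L_x'^q)$. Thus $\Psi$ is a fully faithful functor. The remaining assertions hold because $g_x$ is $\cZ$-linear, and because $F^*\cF$ is locally isomorphic to $\cF^q$ as a $\cZ$-module. $\Box$

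No other spectral supports can be allowed.

\begin{prop}\label{necessary}
Let $\Sigma\subset\check{\mathbf T}$ be an integral closed subscheme, finite and dominant over $X'$. Then $\Sigma$ is admissible if and only if some reflexive $\cD$-module becomes isomorphic to $F^*\cO_\Sigma$, as a $\cZ$-module, over $K$ and over each $O_x$.
\end{prop}

\textbf{Proof :} If $\Sigma$ is admissible, apply $\Psi$ to the reflexive hull of $\cO_\Sigma$. Conversely, let $\cE$ be such a module, and let $y\in\Sigma$ lie over a point of codimension at most one. Then $\cE\otimes_\cZ k(y)$ is a module of dimension $q$ over a central simple algebra of dimension $q^2$. So $y$ is split. $\Box$

Supports that are not admissible do occur. For $m=0$, Zhang \cite{Zhang} finds $1$-forms on smooth projective surfaces whose graphs carry a nonzero Brauer class. This does not happen on curves.

\begin{cor}
Let $X$ be a smooth connected projective curve over an algebraically closed field $k$ of characteristic $p$. The category of all Higgs bundles on $X'$ is equivalent to the category of all $\cD_X^{(m)}$-bundles. The equivalence can be chosen to preserve ranks, spectral supports, short exact sequences, stability and semistability, and to multiply degrees by $p^{m+1}$.
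\end{cor}

\textbf{Proof :} The residue fields involved have transcendence degree at most one over $k$. By Tsen's theorem, every bundle is admissible. A sequence of bundles is exact if and only if all the sequences of lattices are, so $\Psi$ and its inverse preserve short exact sequences. It remains to adjust the degrees. Here $q=p^{m+1}$.

Comparing lattices in $M^q$, we find
$$
\chi(\Psi(\cF))=q\,\chi(\cF)-\sum_xv_x(\det g_x).
$$
The last sum and the rank are both additive in $M$. By Riemann--Roch, there are thus integers $\delta_\eta$, independent of $\cF$, such that
$$
\deg\Psi(\cF)-q\deg\cF=\sum_\eta\delta_\eta\,\mathrm{length}(M_\eta).
$$
The degree of a bundle with a connection is divisible by $p$. By Theorem \ref{descent}, the degree of a $\cD$-bundle is then divisible by $q$. Taking $\cF=\cO_{\Sigma_\eta}$, we see that $q$ divides $\delta_\eta$.

For each $\eta$, choose one smooth closed point $y$ of $\Sigma_\eta$, and $u\in R_y$ that lifts a uniformizer of $\Sigma_\eta$ at $y$. Then $u$ is a unit of $R_{y\eta}$, and its norm from $R_{y\eta}/P_\eta$ to $K_x$ has valuation one. Replacing $g_{y\eta}$ with $u^{\delta_\eta/q}g_{y\eta}$ keeps the properties listed in Lemma \ref{data}. It makes $\delta_\eta$ zero and does not change the other $\delta_{\eta'}$. $\Box$

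\section{Recovering a lifting of Frobenius}\label{converse}

One would like to take $U=X$ in Theorem \ref{mainth}. The surface of \cite{OV}, section 4.5, shows that this can fail. However, that surface is built for a given $p$, and one might hope that a fixed variety of characteristic zero has a global splitting modulo almost all primes. We show in this section that this is false.

Here $S$ is the spectrum of a perfect field $k$. Until Theorem \ref{conv}, we assume that $m=0$.

The projection $\pi:X'\to X$ is an isomorphism of schemes, and $\mathrm{Fr}:=F\circ\pi$ is the absolute Frobenius of $X'$. Let $\Gamma_\bullet\cT$ be the divided power algebra. The $p$-th power map $\mathrm{Fr}^*\Omega^1_{X'}\to S^p\Omega^1_{X'}$ has a dual
$$
\rho:\Gamma_p\cT\to\mathrm{Fr}^*\cT .
$$
It sends $\xi_i^{[p]}$ to $\mathrm{Fr}^*\xi_i$ and the other basis monomials to zero. In particular, it kills the image of $S^p\cT$.

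We consider the graded rings
$$
\cR:=\cO_X\otimes\cZ_{p+1},\qquad\overline\cR:=\cO_X\otimes(\Gamma_\bullet\cT/\Gamma_{>p}\cT)
$$
and the natural ring homomorphism $\cR\to\overline\cR$, written $w\mapsto\overline w$. The component of degree $i$ of $w$ is denoted by $w^{(i)}$. The operators $\mathrm d$ and $C$ act on the first factor, and $\rho$ acts on the second. The elements of positive degree in $\overline\cR$ form an ideal with nilpotent divided powers. For $g=1+w\in\cR$ with $w^{(0)}=0$, we may therefore set
$$
\log\overline g:=\sum_{n=1}^p(-1)^{n-1}(n-1)!\,\overline w^{[n]},\qquad\lambda(g):=(\log\overline g)^{(p)}\in\cO_X\otimes\Gamma_p\cT .
$$

\begin{lem}\label{log}
We have
$$
\lambda(gg')=\lambda(g)+\lambda(g'),\qquad\mathrm d\lambda(g)=\big(\overline{g^{-1}\mathrm dg}\big)^{(p)},\qquad\rho(\lambda(g))=-1\otimes\pi^*(g^{(1)}).
$$
\end{lem}

\textbf{Proof :} The first formula is the functional equation of the divided power logarithm. The second follows from $\mathrm d(v^{[n]})=v^{[n-1]}\mathrm dv$. This identity is clear for $v=f\otimes\gamma$, since $v^{[n]}=f^n\otimes\gamma^{[n]}$, and it passes to sums.

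For the third formula, the terms with $n<p$ are $\pm\overline w^n/n$. They come from $\cR$, so $\rho$ kills their components of degree $p$. By Wilson's theorem, the term with $n=p$ is $-(\overline w^{(1)})^{[p]}$. If $w^{(1)}=\sum f_i\otimes\xi_i$, its image under $\rho$ is $-\sum f_i^p\otimes\mathrm{Fr}^*\xi_i$, and $f_i^p=F^*\pi^*f_i$. $\Box$

\begin{prop}\label{key}
If there is a splitting of order $p+1$ on $X$, and if $H^1(X',\Gamma_p\cT)=0$, then $C$ has an $\cO_{X'}$-linear section.
\end{prop}

\textbf{Proof :} Let $\cB$ be such a splitting. It is an invertible $\cR$-module with a $\cZ$-linear integrable connection $\nabla$. Cover $X$ with affine open subsets $U_a$ that have coordinates, and choose generators $e_a$ of $\cB|_{U_a}$ lifting $1$. Write
$$
\nabla e_a=\omega_ae_a,\qquad e_b=g_{ab}e_a .
$$
Then $\omega_a$ is closed, $\omega_a^{(0)}=0$, $g_{ab}^{(0)}=1$ and $\omega_b-\omega_a=g_{ab}^{-1}\mathrm dg_{ab}$. In particular, $h_{ab}:=g_{ab}^{(1)}$ is a cocycle with values in $F^*\cT$, and
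\begin{equation}\label{degone}
\omega_b^{(1)}-\omega_a^{(1)}=\mathrm dh_{ab}.
\end{equation}

Write $\omega_a=\sum w_i\,\mathrm dt_i$. The operator $\partial_i$ acts on $\cR e_a$ as $\partial_i+w_i$, and its $p$-th power acts as $\xi_i$. Jacobson's formula gives
$$
w_i^p+\partial_i^{p-1}(w_i)=\xi_i .
$$
We read this equation in degree one, and then in degree $p$ in $\overline\cR$, where $\overline w_i^p=p!\,\overline w_i^{[p]}=0$. We obtain
\begin{equation}\label{twoeq}
C(\omega_a^{(1)})=-\sum\mathrm dt'_i\otimes\xi_i=-\mathrm{Id},\qquad C(\overline\omega_a^{(p)})=0 .
\end{equation}
By the sequence (\ref{cartier}) tensored with $\Gamma_p\cT$, there is a section $u_a$ of $\cO_X\otimes\Gamma_p\cT$ on $U_a$ with $\mathrm du_a=\overline\omega_a^{(p)}$. By Lemma \ref{log},
$$
c_{ab}:=\lambda(g_{ab})-u_b+u_a
$$
is a cocycle and $\mathrm dc_{ab}=0$. So it takes its values in the subsheaf $\Gamma_p\cT$.

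Since $\overline\omega_a^{(p)}$ comes from $\Omega^1_X\otimes S^p\cT$, we have $\mathrm d\rho(u_a)=0$. Thus $\rho(u_a)$ is a section of the subsheaf $\mathrm{Fr}^*\cT$. The last formula of Lemma \ref{log} now gives
$$
\rho([c])=-\pi^*[h]\quad\text{in}\quad H^1(X',\mathrm{Fr}^*\cT).
$$
By assumption $[c]=0$. As $\pi$ is an isomorphism, $[h]=0$ in $H^1(X,F^*\cT)$. Write $h_{ab}=v_b-v_a$. By (\ref{degone}), the forms $\mathrm dv_a-\omega_a^{(1)}$ glue to a global section of $\Omega^1_{X,\mathrm{cl}}\otimes\cT$. By (\ref{twoeq}), its image under $C$ is the identity. $\Box$

We return to an arbitrary level $m$. Strong liftings are those of \cite{GLQ}, Definition 4.4.

\begin{thm}\label{conv}
Let $X$ be smooth over a perfect field $k$ of characteristic $p$, and assume that $H^1(X,\Gamma_p\cT_X)=0$. The following are equivalent.
\begin{enumerate}
\item $X$ lifts to $W_2(k)$ together with its absolute Frobenius.
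\item $F$ has a strong lifting over $W_2(k)$.
\item $\widehat\cD^{(m)}_X\simeq\End_{\widehat\cZ}(\cM)$ for some locally free $\widehat\cZ$-module $\cM$ of finite rank.
\item There is a splitting of order $p+1$ on $X$.
\end{enumerate}
\end{thm}

\textbf{Proof :} The implications $1\Rightarrow2\Rightarrow3$ are Lemma 4.5 and Theorem 4.13 of \cite{GLQ}. We saw after Lemma \ref{local} that $3\Rightarrow4$.

Assume 4. By Theorem \ref{descent}, the splitting has the form $G^*\cB$. As a $\cZ$-module, $G^*\cB$ is locally a finite sum of copies of $\cB$, so $\cB$ is locally free of finite rank over $\cZ_{p+1}$. Moreover, $G^*(\cB/\cI\cB)\simeq\cO_X$, so $\cB/\cI\cB\simeq\cO_{X^{(m)}}$. Hence $\cB$ is a splitting of order $p+1$ on $X^{(m)}$, at level zero. Since $k$ is perfect, all Frobenius twists of $X$ are isomorphic as schemes, compatibly with tangent sheaves. Proposition \ref{key} and Theorem \ref{ms} then give 1 for $X^{(m)}$, hence for $X$. $\Box$

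\begin{cor}\label{ample}
Let $\mathcal X$ be smooth and projective of relative dimension $r\geq2$ over a noetherian ring $A$, with $\Omega^1_{\mathcal X/A}$ ample. There is an integer $p_0$ with the following property. If $k$ is an $A$-algebra that is a perfect field of characteristic $p\geq p_0$, and $X=\mathcal X_k$ is nonempty, then there is no splitting of order $p+1$ on $X$, at any level $m$. In particular, $\widehat\cD_X^{(m)}$ does not split.
\end{cor}

\textbf{Proof :} Let $\omega=\det\Omega^1$. Serre vanishing on $\mathbf P(\Omega^1_{\mathcal X/A})$ gives $p_0$ such that
$$
H^i(\mathcal X,S^n\Omega^1_{\mathcal X/A}\otimes_{\cO_{\mathcal X}}\omega)=0\quad\text{for } i>0,\ n\geq p_0 .
$$
These sheaves are flat over $A$, so the vanishing persists after any base change. Since $r-1>0$ and $\Gamma_p\cT_X$ is dual to $S^p\Omega^1_X$, Serre duality gives $H^1(X,\Gamma_p\cT_X)=0$ for $p\geq p_0$.

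If a splitting of order $p+1$ existed, then by Theorems \ref{conv} and \ref{ms} the Cartier operator would have a linear section $\zeta$. The Cartier operator is multiplicative, so $\Lambda^r\zeta$ would be a section of it in top degree. This would give a nonzero map $\omega_X^{p}\to\omega_X$. That is impossible, because the determinant of an ample bundle has positive degree on every curve. $\Box$

The corollary applies to a model of any smooth projective variety of characteristic zero, of dimension at least two, with ample cotangent bundle. For example, one can take a general complete intersection of large degrees whose codimension is at least its dimension \cite{BD,Xie}. For the reductions of such a variety modulo large primes, the last assertion of Theorem \ref{mainth} shows that there is not even a splitting outside a closed subset of codimension three. So codimension two is optimal.

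\textbf{Warning}: The vanishing assumption in Theorem \ref{conv} cannot be dropped. A projective curve of genus at least two has a splitting by Theorem \ref{mainth}, but its Frobenius does not lift. We do not give a criterion for the existence of a global splitting on an arbitrary variety.

\section{Complements}\label{comp}

\subsection{Exactness and local freeness}

When there is no global splitting, as in Corollary \ref{ample}, no choice of $\cB$ improves Theorem \ref{simpson} or Corollary \ref{surf}.

\begin{prop}
Let $X$ be connected and projective over a field. Let $\cB$ be a splitting on a big open subset $U$ that does not extend to $X$.
\begin{enumerate}
\item There is a short exact sequence of nilpotent Higgs bundles whose image under $\Psi_\cB$ is not exact.
\item If $r\geq3$, there is a nilpotent Higgs bundle whose image under $\Psi_\cB$ is not locally free.
\end{enumerate}
\end{prop}

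\textbf{Proof :} An extension of $\cB_n$ to a larger open subset must be the restriction of $j_*\cB_n$. So extending is a local question, and there is a largest $n\geq1$ such that $\cB_n$ extends to $X$. Fix an ample line bundle $\cO(1)$ on $X'$. Choose an affine open subset $W$, on which $\cT$ and $\cO(1)$ are trivial, such that $\cB_{n+1}$ does not extend to $U\cup W$. On $W$, the extension of $\cB_n$ has a prolongation $\cB'\simeq\cO_X\otimes\cZ_{n+1}$. By Lemma \ref{gerbe}, $\cB_{n+1}|_{U\cap W}$ is the twist of $\cB'$ by a cocycle $1+\nu_{ab}$, whose class $\nu\in H^1(U\cap W,S^n\cT)$ is not zero.

Given a global map $s:S^n\cT\to\cO(e)$, we push out the sequence $0\to S^n\cT\to\cZ_{n+1}\to\cZ_n\to0$ and obtain an exact sequence of nilpotent Higgs bundles
$$
0\to\cO(e)\to\cF_s\to\cZ_n\to0 .
$$
As an $\cO_{X'}$-module, $\cF_s=\cO_{X'}\oplus\cdots\oplus S^{n-1}\cT\oplus\cO(e)$. The element $\nu_{ab}$ sends $1$ to $s(\nu_{ab})$ and kills the other summands. Since $j_*$ commutes with the flat pull-back $F^*$, it follows that
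$$
\Psi_\cB(\cF_s)|_W\simeq F^*\Big(\cG_s\oplus\bigoplus_{0<i<n}S^i\cT\Big),
$$
where $\cG_s$ is the direct image on $W$ of the extension of $\cO$ by $\cO(e)\simeq\cO$ with class $s(\nu)$. Here $\cO=\cO_{X'}|_W$. The sheaf $\cG_s$ is reflexive, and there is an exact sequence
\begin{equation}\label{serre}
0\to\cO\to\cG_s\to\cJ_s\to0
\end{equation}
in which $\cJ_s\subset\cO$ is the annihilator of $s(\nu)$. For $e$ large, $\mathcal Hom(S^n\cT,\cO(e))$ is globally generated, so we can choose $s$ with $s(\nu)\neq0$. Then $\cJ_s\neq\cO$, and $\Psi_\cB(\cF_s)\to\Psi_\cB(\cZ_n)$ is not surjective. This proves 1.

Assume that $r\geq3$ and write $\cJ=\cJ_s$. At a point of codimension at least three, (\ref{serre}) shows that $\cJ$ has depth at least two. Hence all associated points of $\cO/\cJ$ have codimension two. Pick a closed point $z$ in its support. Pick a section $f$ of some $\cO(e')$ that vanishes at $z$ and at none of these associated points. Then $\cJ_{fs}=\cJ$. If $\epsilon\in\mathrm{Ext}^1(\cJ,\cO)$ is the class of (\ref{serre}), the corresponding class for $fs$ is $f\epsilon$. If $\cG_{fs}$ were free at $z$, then $f\epsilon$ would generate
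$$
\mathrm{Ext}^1(\cJ_z,\cO_z)=\mathrm{Ext}^2(\cO_z/\cJ_z,\cO_z).
$$
By Nakayama's lemma this module would vanish, which is false because $\cJ_z$ has height two. So $\Psi_\cB(\cF_{fs})$ is not locally free. $\Box$

\subsection{Comparison with the known correspondences}

Suppose that Frobenius has a strong lifting over an open subset $V$. The construction of \cite{GLQ}, made linear over the center as in their section 6.1, is a splitting on $V$. If we extend it by Theorem \ref{mainth}, then $\Psi_\cB$ restricts on $V$ to their twisted equivalence.

Suppose instead that $X'/S$ lifts modulo $p^2$. Since $\cZ_p=\Gamma_\bullet\cT/\Gamma_{\geq p}\cT$, the splitting module of \cite{OV} gives a splitting of order $p$ at level zero, and Theorem \ref{descent} transports it to level $m$. We can take it as $\cB^0$ in section \ref{main}. If $\cF$ is reflexive and killed by $\cI^p$, then $\Psi_\cB(\cF)=\cB^0\otimes_{\cZ}\cF$, because both sides are reflexive and they agree on $U$. For $m=0$, this is the inverse Cartier transform, up to the sign of the Higgs field. Theorem \ref{simpson} therefore extends the inverse Cartier transform of reflexive sheaves to all orders of nilpotence. For the liftable varieties in Corollary \ref{ample}, the order $p$ reached by Ogus and Vologodsky is exactly the largest order of a global splitting.

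\end{document}
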